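\documentclass{elsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cU}{{\cal U}}
\newcommand{\bU}{\overline{\cal U}}
\newcommand{\pa}{{\sf a}}
\newcommand{\pb}{{\sf b}}
\newcommand{\pd}{{\sf d}}

\begin{document}

\begin{frontmatter}

\title{Maximal commutativity and simple spectrum of the integrals of motion
for the deformed Virasoro and $W_N$ algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local and nonlocal integrals of motion $\cI_m$, $\cG_m$ of the deformed
$W$-algebra $W_{q,t}(\widehat{gl_N})$ are known to commute. We prove that the
local family is already maximal. Under explicit non-resonance conditions,
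$\cI_1,\dots,\cI_n$ have a cyclic vector on level $n$ of the Fock space. Hence
every operator on that level which commutes with them, in particular every
$\cG_m$, is a polynomial in them. For $N=2,3$ maximality holds for all values
of the zero modes, while for $N\geq4$ it can fail. In the unitary regime we
prove that the joint spectrum is simple, so that no level crossing occurs.
\end{abstract}

\end{frontmatter}

\section{Introduction}

After quantization, the conserved charges of the KdV hierarchy become commuting
operators on highest weight modules of the Virasoro algebra. V.Bazhanov,
S.Lukyanov and A.Zamolodchikov \cite{BLZ} obtained these local integrals of
motion, together with nonlocal ones, from a transfer matrix. B.Feigin, T.Kojima,
J.Shiraishi and H.Watanabe \cite{FKSW,FKSW2,KS} found elliptic deformations
$\cI_m$, $\cG_m$ of both families. The main theorem of that theory, reviewed in
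\cite{KS2}, says that all these operators commute. Later the $\cI_m$ were related
to transfer matrices of the quantum toroidal $gl_1$ algebra \cite{FJM}, whose
eigenvalues are described by the Bethe ansatz \cite{FJMM1,FJMM2}. See
\cite{JK1,JK2} for other root systems.

Commutativity leaves open whether there are enough integrals of motion. For a
generic elliptic nome and generic zero modes the spectrum is simple
\cite{FJMM1}, as one sees by perturbing the Macdonald operators. This argument
excludes an unspecified hypersurface of parameters, and it gives no information
where eigenvalues collide. For the XXX chain and for Gaudin models much more is
known: the commuting algebra has a cyclic vector, and so its spectrum is simple
whenever it is diagonalizable \cite{MTV,FFR}. K.Lu \cite{Lu} calls a model
perfectly integrable if the commuting algebra has a cyclic vector and is a
Frobenius algebra. We know of no earlier result of this kind for the elliptic
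integrals of motion.

In this paper we prove such results. We take $r$ irrational, or more generally
assume (\ref{gen}), and on each level we exclude an explicit discrete set of
nomes. Then the $\cI_m$ generate a maximal commutative algebra for all zero modes
if $N\leq3$, and under an ordering condition if $N\geq4$. Perfect integrability
holds for all zero modes if $N=2$, and for all non-resonant zero modes in general.
In the unitary regime the joint spectrum is simple. The case of rational $r$ is
not treated.

We start from an idea of B.Feigin, M.Jimbo, T.Miwa and E.Mukhin \cite{FJMM1}. For
a generic nome they realized the Fock space as the quotient of a bimodule over the
Feigin-Odesskii algebra by twisted commutators, with $\cI_1$ acting by
multiplication. We extend this to all $\cI_m$ and to explicitly described nomes.
The main new step concerns the Gordon filtration \cite{FO,FHHSY,Ne}: the twisted
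commutators kill all of its layers except the lowest one, and the lowest layer is
cyclic.

Section 2 recalls the free fields and the quantum toroidal algebra. Section 3
recalls the integrals of motion and states the main theorems. Section 4 contains
the proofs.

\section{The deformed $W$-algebra and the quantum toroidal algebra}

This section fixes notation and lists the known results that we use. Let
$0<x<1$, ${\rm Re}(r)>0$, ${\rm Re}(s)>0$ and $r^*=r-1$. Put
\[
q_1=x^{2r},\quad q_2=x^{-2r^*},\quad q_3=x^{-2},\quad p=x^{2s},\quad
\kappa_m=\prod_{i=1}^3(1-q_i^m).
\]
Thus $q_1q_2q_3=1$. We always assume
\begin{equation}\label{gen}
q_1^aq_2^b\neq1\qquad\big((a,b)\in{\mathbb Z}^2\setminus\{(0,0)\}\big).
\end{equation}
We write $(z;p)_\infty=\prod_{j\geq0}(1-p^jz)$,
$\Theta_p(z)=(z;p)_\infty(p/z;p)_\infty(p;p)_\infty$ and
$\delta(z)=\sum_{m\in{\mathbb Z}}z^m$.

\subsection{Bosons}

We rescale the bosons $\beta_m^j$ of \cite{KS2} to
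$\alpha_m^j=(x^{rm}-x^{-rm})\beta_m^j/m$, where $m\neq0$ and $1\leq j\leq N$.
Their nonzero commutators are, for $m>0$,
\begin{gather}
[\alpha_m^i,\alpha_{-m}^j]=-\nu_m(\Gamma_m)_{ij},\label{boson}\\
\nu_m=\frac{x^{-m}}{m}(1-q_1^m)(1-q_2^m),\qquad
\Gamma_m=(x^m-x^{-m}\sigma_m)(1-\sigma_m)^{-1}.\nonumber
\end{gather}
Here $\sigma_m$ is the $N\times N$ matrix with entries $1$ at $(i,i+1)$, $p^m$
at $(N,1)$, and $0$ elsewhere. The Fock space is
$\cF=\CC[\alpha_{-m}^j\,|\,m>0]\,|0\rangle=\bigoplus_{n\geq0}\cF_n$, with
$\deg\alpha_{-m}^j=m$. We call $\cF_n$ the level $n$.

\subsection{Deformed $W$-algebra}

The first current of $W_{q,t}(\widehat{gl_N})$ acts on $\cF$ by
\[
T_1(z)=\sum_{j=1}^N\Lambda_j(z),\qquad
\Lambda_j(z)=u_j:\exp\Big(\sum_{m\neq0}\alpha_m^jz^{-m}\Big):.
\]
The numbers $u_j$ are the eigenvalues of the zero-mode factors. We allow any
$u=(u_1,\dots,u_N)\in(\CC^\times)^N$, and put $u^{\rm rev}=(u_N,\dots,u_1)$.

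\begin{defn}
We call $u$ ordered if
\[
u_i/u_j\neq q_1^aq_2^b\qquad(i<j;\ a,b=1,2,\dots).
\]
We call $u$ cyclically ordered if some cyclic rotation of it is ordered, and
non-resonant if both $u$ and $u^{\rm rev}$ are ordered.
\end{defn}

\noindent{\bf Example}~~On the Fock space $\cF_{l,k}$ of \cite{KS2}, the zero
modes are ordered whenever $l$ or $k$ is a dominant weight.

\subsection{Quantum toroidal algebra}

We follow \cite{FJM}, up to a rescaling of the generators. The algebra $\cE$ is
generated by an invertible central element $C$ and the coefficients of
$E(z)=\sum E_kz^{-k}$, $F(z)=\sum F_kz^{-k}$ and
\[
K^\pm(z)=\sum_{j\geq0}K^\pm_{\pm j}z^{\mp j}
=\exp\Big(\sum_{m>0}\kappa_mH_{\pm m}z^{\mp m}\Big).
\]
Apart from relations among the $E_k$ alone and among the $F_k$ alone, we have
\begin{gather*}
[H_m,E_k]=-\tfrac1mC^{-(m+|m|)/2}E_{k+m},\qquad
[H_m,F_k]=\tfrac1mC^{-(m-|m|)/2}F_{k+m},\\
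[H_m,H_k]=\delta_{m+k,0}\,(C^m-C^{-m})/(m\kappa_m),\\
\kappa_1[E(z),F(w)]=\delta(Cw/z)K^+(w)-\delta(Cz/w)K^-(z).
\end{gather*}
We grade $\cE$ by $\deg E_k=\deg F_k=\deg H_k=-k$. With $C_1=C\otimes1$ and
$C_2=1\otimes C$, the topological coproduct is $\Delta C=C\otimes C$ and
\begin{align*}
\Delta E(z)&=E(z)\otimes1+K^-(z)\otimes E(C_1z),&
\Delta K^-(z)&=K^-(z)\otimes K^-(C_1z),\\
\Delta F(z)&=F(C_2z)\otimes K^+(z)+1\otimes F(z),&
\Delta K^+(z)&=K^+(C_2z)\otimes K^+(z).
\end{align*}
The counit is denoted by $\varepsilon$. All our modules are graded and bounded
below, so the infinite sums act finitely on each vector. The whole structure is
symmetric in $q_1,q_2,q_3$.

\begin{prop}\label{known}
(\cite{Mi,BS,Sch,Ne}; see also \cite[Sections 2, 3]{FJMM2} and
\cite[Section 2]{FJM}.)

(a) The algebra $\cE$ is also generated by $C^{\pm1}$ and elements $f_k$, $h_m$,
$e_k$ $(k\in{\mathbb Z},\,m\neq0)$ of degrees $1,0,-1$, where
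\[
f_0=C^{-1}H_{-1},\quad e_0=CH_1,\quad h_1=F_0,\quad h_{-1}=E_0.
\]
The $h_m$ commute, $m[h_m,f_k]=f_{k+m}$, $m[h_m,e_k]=-e_{k+m}$, and
\begin{gather*}
\kappa_1[e(z),f(w)]=\delta(w/z)(\psi^+(z)-\psi^-(z)),\\
\psi^\pm(z)=C^{\pm1}\exp\Big(\sum_{m>0}\kappa_mh_{\pm m}z^{\mp m}\Big).
\end{gather*}
We have $\cE=\cU\otimes\cE^0\otimes\bU$, where $\cU=\langle f_k\rangle$,
$\cE^0=\langle h_m,C^{\pm1}\rangle$, $\bU=\langle e_k\rangle$.

(b) By the PBW theorem,
$\cE=\langle E_k\rangle\otimes\langle H_m,C^{\pm1}\rangle\otimes\langle F_k\rangle$
and $\cU=\cU^E\cU^H\cU^F$. Here $\cU^E=\cU\cap\langle C^kE_k\rangle$,
$\cU^H=\CC[C^{-m}H_{-m}\,|\,m>0]$ and $\cU^F=\cU\cap\langle F_k\rangle$.

(c) The assignment $f_k\mapsto z_1^k$ embeds $\cU$ in
$\bigoplus_n\CC[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_n}$, with the product
\begin{gather*}
G*G'=\sum_{I\sqcup J}G(z_I)G'(z_J)\prod_{i\in I,\,j\in J}\zeta(z_i,z_j),\\
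\zeta(z,w)=\frac{(z-q_1w)(z-q_2w)(z-q_3w)}{z-w}.
\end{gather*}
Elements of $\cU$ vanish when three variables equal $(y,q_iy,x^2y)$ with $i=1$ or
$2$ (the wheel condition).

(d) For $v\in\CC^\times$, the Fock space of the $H_m$ with $C=q_3^{1/2}=x^{-1}$
is an $\cE$-module $V(v)$, on which
\[
F(z)=\frac{1-C^{-2}}{\kappa_1}\,v\,
\exp\Big(\sum_{m>0}\frac{\kappa_mH_{-m}z^m}{C^m-C^{-m}}\Big)
\exp\Big(\sum_{m>0}\frac{\kappa_mH_mz^{-m}}{1-C^{-2m}}\Big).
\]
It has a basis indexed by partitions $\lambda$, in which $mh_m$ has the
eigenvalues
$(1-C^{-2m})v^m/\kappa_m+\sum_{(i,j)\in\lambda}(vq_2^{1-i}q_1^{1-j})^m$.
\end{prop}

We identify $\cU$ with its image in (c). For a polynomial $\pb(z)$ we put
$G^\pb=G\prod_i\pb(z_i)$. The map $G\mapsto G^\pb$ is an algebra endomorphism of
$\cU$. Exchanging $q_1$ and $q_3$ in (d) gives a module $W(v)$ with $C=x^r$.

We identify $\cF$ with $V(u_N)\otimes\cdots\otimes V(u_1)$, independently of $p$,
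in such a way that
\begin{equation}\label{dress}
F(z)\exp\Big(-\sum_{m>0}\frac{\kappa_mH_mz^{-m}}{1-p^m}\Big)
=\frac{1-x^2}{\kappa_1}\,T_1(z).
\end{equation}
Indeed, the left side is a sum of $N$ vertex operators, and the $j$-th one
creates only in the factor $V(u_j)$. The commutator of the $m$-th annihilation
mode of the $i$-th with the $m$-th creation mode of the $j$-th is $\kappa_m/m$
times
\[
\frac1{1-x^{2m}}-\frac1{1-p^m}\ \ (i=j),\qquad
\frac{-1}{1-p^m}\ \ (i<j),\qquad
\frac{-p^m}{1-p^m}\ \ (i>j).
\]
This agrees with (\ref{boson}).

\section{Integrals of Motion}

\subsection{Local integrals of motion $\cI_m$}

Up to a nonzero constant factor, the definition in \cite{KS2} reads as follows.

\begin{defn}
Put $\cI_0=1$ and
\begin{multline}\label{Im}
\cI_m=\oint\prod_{j=1}^m\frac{dz_j}{2\pi\sqrt{-1}z_j}\,T_1(z_1)\cdots T_1(z_m)\\
\times\prod_{j<k}\frac{\Theta_p(z_k/z_j)\,\Theta_p(q_1z_k/z_j)}
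{\Theta_p(q_2^{-1}z_k/z_j)\,\Theta_p(q_3^{-1}z_k/z_j)}.
\end{multline}
The poles $z_j=q_2p^lz_k,\ q_3p^lz_k$ $(l\geq0,\ k\neq j)$ lie inside the contour
of $z_j$. That is, one integrates over unit circles when $|q_2|,|q_3|<1$, and
continues analytically in the parameters.
\end{defn}

Let $\cR$ be the universal $R$-matrix of $\cE$, so that
$\cR\Delta=\Delta^{\rm op}\cR$ and $({\rm id}\otimes\Delta)\cR=\cR_{13}\cR_{12}$.
Let its first leg act on $W(x^2/w)$. In a homogeneous basis this gives a matrix
$L=(L_{ij})$. We write $|i|$ for the degree of the $i$-th basis vector and $D$
for the degree operator. The transfer matrix is the formal series in $w$ and
$\bar p$
\[
{\bf T}(w)=\sum_i\bar p^{\,|i|}L_{ii}\,x^{rD}.
\]

\begin{prop}\label{FJMprop}
(\cite[Section 3.3]{FJM}, based on \cite{FT}.) On $\cF$, with $\bar p=px^{-N}$,
\[
{\bf T}(w)=\frac1{(p;p)_\infty}\sum_{m\geq0}\frac{(\xi w)^m}{m!}\,\cI_m,\qquad
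\xi=-\frac{(p;p)_\infty(p/q_1;p)_\infty}{(q_2;p)_\infty(pq_3;p)_\infty}.
\]
\end{prop}

This is the formula of \cite{FJM} combined with (\ref{dress}). The parameter
called $q_2$ there is our $q_1$.

\subsection{Nonlocal integrals of motion $\cG_m$}

The operator $\cG_m$ is an $mN$-fold contour integral of screening currents
against a kernel of theta functions \cite[Section 3.2]{KS2}. We shall not need
the kernel. The integrand is homogeneous, so $\cG_m$ preserves each level, as
$\cI_m$ does.

\begin{thm}\label{KSthm}
(\cite{FKSW,FKSW2,KS,KS2}.) The operators $\cI_m$, $\cG_m$ commute with each
other and are invariant under the Dynkin-diagram automorphism. In particular, a
cyclic rotation of $u$ conjugates all $\cI_m$ by one level-preserving
automorphism of $\cF$.
\end{thm}

\subsection{Main results}

Fix a level $n\geq1$. In addition to (\ref{gen}), the three theorems below assume
\begin{equation}\label{nonres}
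p^l\neq x^{2k},\ x^{2rk},\ x^{2r^*k},\qquad p^k\neq x^{2Nk}
\qquad(l\geq1,\ 1\leq k\leq n).
\end{equation}
This removes a discrete subset of the disc $|p|<1$, independent of $u$. For real
$r,s$, both assumptions hold on all levels if $r$, $s$, $s/r$, $s/r^*$ are
irrational. Let $\cB_n\subset{\rm End}\,\cF_n$ be the unital algebra generated by
$\cI_1,\dots,\cI_n$.

\begin{thm}\label{thmA}
(1) If $u$ is cyclically ordered, then $\cF_n$ is a cyclic $\cB_n$-module.

(2) If $u^{\rm rev}$ is cyclically ordered, then the dual space $\cF_n^*$ is a
cyclic $\cB_n$-module, and every joint eigenspace of $\cI_1,\dots,\cI_n$ in
$\cF_n$ is one-dimensional.

In either case $\dim\cB_n=\dim\cF_n$, and $\cB_n$ is its own commutant. In
particular each $\cG_m$, wherever it is defined, acts on $\cF_n$ as a polynomial
in $\cI_1,\dots,\cI_n$. If both hypotheses hold, for instance if $u$ is
non-resonant, then $\cB_n$ is a Frobenius algebra.
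\end{thm}

\begin{thm}\label{thmB}
For $N=2$, all conclusions of Theorem \ref{thmA} hold for every $u$. For $N=3$,
the algebra $\cB_n$ is maximal commutative for every $u$. For $N\geq4$, the
algebra $\cB_1$ is not maximal commutative if $u_1=u_3=x^2$ and $u_2=u_4=1$.
\end{thm}

\begin{thm}\label{thmC}
Suppose that $0<r<1$, ${\rm Re}(s)=N/2$ and $|u_1|=\cdots=|u_N|=1$. Then
$\cI_1,\dots,\cI_n$ are normal operators for a positive definite Hermitian form
on $\cF_n$, and their joint spectrum is simple.
\end{thm}

We call the regime of Theorem \ref{thmC} unitary. In it, (\ref{nonres}) excludes
only finitely many $p$, and the $u_j$ are allowed to coincide.

\section{Proof of the main results}

\subsection{A bimodule}

The first lemma is the toroidal analogue of a familiar property of quantum affine
algebras.

\begin{lem}\label{coideal}
We have $\Delta\cU\subset\cU\otimes\cE$, $\Delta\bU\subset\cE\otimes\bU$ and
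$\Delta(\cE^0\bU)\subset\cE\otimes\cE^0\bU$.
\end{lem}

\begin{pf}
The relations give
\begin{gather*}
F_{k-1}=[F_k,f_0],\qquad C^{-1}E_{k-1}=[f_0,E_k],\qquad E_{k+1}=[E_k,e_0],\\
K^-_{-j}=\kappa_1[F_0,E_{-j}],\qquad C^jK^+_j=\kappa_1[E_j,F_0]\qquad(j>0).
\end{gather*}
Commutators with $E_0$ and $F_0$ preserve $\cU$ and $\bU$. Hence, for $j>0$, the
elements $F_{-j}$, $C^{-j}E_{-j}$, $C^{-j}K^-_{-j}$ lie in $\cU$, and $E_j$,
$C^jK_j^+$ lie in $\bU$. Now
\begin{align*}
\Delta h_1&=h_1\otimes1+1\otimes h_1+\textstyle\sum_{j>0}F_{-j}\otimes C^jK_j^+,\\
\Delta h_{-1}&=h_{-1}\otimes1+1\otimes h_{-1}
+\textstyle\sum_{j>0}C^{-j}K^-_{-j}\otimes E_j,\\
\Delta f_0&=f_0\otimes C^{-1}+1\otimes f_0,\qquad
\Delta e_0=e_0\otimes1+C\otimes e_0.
\end{align*}
Repeated commutators with $\Delta h_{\pm1}$ give the first two inclusions. The
third follows from $[\Delta e_k,\Delta f_0]\in\cE\otimes\cE^0\bU$.\qed
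\end{pf}

Put $\theta_m=\kappa_m/(1-x^{2m})$ and $\tilde h_m=m\theta_mh_m$. Then
$[\tilde h_m,G]=\theta_m(\sum_iz_i^m)G$ for $G\in\cU$. Put also
\[
\pa_j(z)=z-u_j,\qquad\pd_j(z)=x^{-1}z-xu_j,\qquad
\pa=\prod_{j=1}^N\pa_j,\qquad\pd=\prod_{j=1}^N\pd_j.
\]
For a module $Y$, define $\iota_j:Y\to Y\otimes V(u_j)$ by
$\iota_j(y)=y\otimes|0\rangle$.

\begin{lem}\label{iota}
(i) We have $G^{\pa_j}\iota_j=\iota_jG^{\pd_j}$ for $G\in\cU$, and
$\tilde h_m\iota_j=\iota_j(\tilde h_m+u_j^m)$.

(ii) We have $Y\otimes V(u_j)_{\leq k}=\cU_{\leq k}\,\iota_j(Y)$. These subspaces
are stable under $h_m$, which acts on the successive quotients as
$h_m\otimes1+1\otimes h_m$.
\end{lem}

\begin{pf}
(i) We have $f_1=F_{-1}$, and $f_1|0\rangle=u_jf_0|0\rangle$ by Proposition
\ref{known}(d). The coproduct therefore gives the case $k=0$ of
\[
(f_{k+1}-u_jf_k)\,\iota_j=\iota_j\,(x^{-1}f_{k+1}-xu_jf_k).
\]
It also gives the assertion on $\tilde h_{\pm1}$. Commutators with $h_{\pm1}$ give
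all $k$, which is the first assertion. Lemma \ref{coideal} implies
$e_k\iota_j=\iota_je_k$. Taking commutators with $e_k$, we get
\[
\pa_j(z)(\psi^+(z)-\psi^-(z))\,\iota_j=\pd_j(z)\,\iota_j\,(\psi^+(z)-\psi^-(z)).
\]
Starting from the two leading coefficients of $\psi^\pm$, which are already known,
this recursion yields
$\psi^\pm(z)\iota_j=(\pd_j/\pa_j)(z)\,\iota_j\psi^\pm(z)$. That is the second
assertion.

(ii) For $G\in\cU_k$, Lemma \ref{coideal} gives
$G\iota_j(y)\equiv y\otimes G|0\rangle$ modulo $Y\otimes V(u_j)_{<k}$. Also
$\cU|0\rangle=V(u_j)$. So the equality follows by induction on $k$, and the
action of $h_m$ follows from (i).\qed
\end{pf}

Let $M$ be the $\cE$-module induced from the character $\varepsilon$ of
$\cE^0\bU$. We identify $M$ with $\cU$ and put
\[
X=M\otimes\cF=\bigoplus_{n\geq0}X_n.
\]
We regard $\cF$ as the subspace $1\otimes\cF$. Let $\cU$ act on $X$ from the right
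by $(G\otimes v)\cdot G'=GG'\otimes v$. By Lemma \ref{coideal} this commutes with
the left action of $\cU$. By Lemma \ref{iota}, $X$ is spanned by the vectors
\[
\langle G_0,\dots,G_N\rangle=G_0\,\iota_1G_1\,\iota_2\cdots\iota_NG_N\cdot1
\qquad(G_j\in\cU).
\]
The left action multiplies $G_0$ from the left, and the right action multiplies
$G_N$ from the right. The operator $\theta_m^{-1}(\tilde h_m-\sum_ju_j^m)$
multiplies $G_0\otimes\cdots\otimes G_N$ by the $m$-th power sum of all its
variables. Thus symmetric Laurent polynomials in $n$ variables act on $X_n$.

Put $\bar p=px^{-N}$. Extend scalars to the ring ${\cal O}$ obtained from
$\CC[p]$ by inverting $1-p^k$ and $x^{2Nk}-p^k$ for $1\leq k\leq n$. Let
$J_n\subset X_n$ be spanned by the twisted commutators
\[
G\cdot y-\bar p^{\,m}\,y\cdot G\qquad(G\in\cU_m,\ y\in X_{n-m}).
\]
It is stable under all $\tilde h_k$. For generic $p$, the next statement
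corresponds to a result of \cite{FJMM1}.

\begin{prop}\label{split}
Over ${\cal O}$ we have $X_n=\cF_n\oplus J_n$.
\end{prop}

\begin{pf}
We first show $X_n=\cF_n+J_n$. Give $E_k,F_k$ the weight $(1,0)$, $H_m$ the weight
$(0,1)$ and $C$ the weight $(0,0)$. Filter $\cE$ by the lexicographic order of
weights. Modulo lower weight, any two generators denoted by different letters
commute. By Proposition \ref{known}(b), the induced filtration of $\cU$ is spanned
by products $G^EG^HG^F$ of homogeneous elements of $\cU^E,\cU^H,\cU^F$.

Take such a product of positive degree and write it as $G'G$, where $G$ is its
last non-scalar factor, of degree $m$. The formulas for the coproduct give
$\Delta G=G\otimes C^{\pm m}+\cdots$, with the sign $+$ exactly when $G\in\cU^F$.
In each omitted term, either the first factor has lower weight, or it has the same
weight and the second factor has negative degree. Since $C=x^{-N}$ on $\cF$,
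\[
G\cdot(G'\otimes v)-\bar p^{\,m}(G'\otimes v)\cdot G
=(x^{\mp Nm}-\bar p^{\,m})\,G'G\otimes v+\cdots.
\]
Here the omitted terms lie in $\cU\otimes\cF$ and have either lower weight, or the
same weight and lower degree in $\cF$. The coefficient is invertible in
${\cal O}$. Induction on the weight, and then on $\deg v$, gives $X_n=\cF_n+J_n$.

To see that the sum is direct, define $\Pi:X_n\to\cF_n[[\bar p^{-1}]]$ recursively
by
\[
\Pi(1\otimes v)=v,\qquad
\Pi(G\otimes v)=\bar p^{\,-\deg G}\,\Pi\big(G\cdot(1\otimes v)\big).
\]
Put $\eta(y,G)=\Pi(y\cdot G-\bar p^{\,-\deg G}G\cdot y)$. This vanishes if $y\in\cF$
or $\deg G=0$. For $y\in\cF$ we therefore have
\[
0=\eta(y,G'G)=\eta(y\cdot G',G)+\bar p^{\,-\deg G}\,\eta(G\cdot y,G').
\]
The vectors $y\cdot G'$ span $X$. So all values of $\eta$ are divisible by every
power of $\bar p^{-1}$, and $\eta=0$. Since ${\cal O}\subset\CC((\bar p^{-1}))$, the
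map $\Pi$ kills $J_n$ and is the identity on $\cF_n$.\qed
\end{pf}

From now on $\Pi:X_n\to\cF_n$ denotes the projection along $J_n$. It is defined
over ${\cal O}$. So it can be expanded at $p=0$, and it can be evaluated at any $p$
satisfying (\ref{nonres}). Define commuting operators $\cH_m$ on $\cF_n$ by
\[
\cH_m\,\Pi=\Pi\,\tilde h_m.
\]

\subsection{The operators $\cI_m$ as symmetric polynomials}

For a partition $\lambda$ put
\[
\chi_m(\lambda)=1-(1-q_2^m)(1-q_3^m)\sum_{(i,j)\in\lambda}q_2^{m(i-1)}q_3^{m(j-1)}.
\]
The first-order term of the next identity is the main theorem of \cite{FJMM1}. Its
right side has the form of the eigenvalue formula of \cite{FJMM2}, which is a
$q$-character in the sense of \cite{FR}. We need it as an identity for the
operators $\cH_m$.

\begin{prop}\label{TQ}
On $\cF_n$, as formal series in $p$ and $w$,
\begin{equation}\label{TQeq}
{\bf T}(w)=\sum_\lambda p^{|\lambda|}
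\exp\Big(-\sum_{m>0}\frac{\chi_m(\lambda)}{m(1-q_2^m)}\,\cH_mw^m\Big).
\end{equation}
\end{prop}

\begin{pf}
{\it Step 1.} Adjoin the group-like elements $x^{\pm rD}$ to $\cE^0$. For
$G\in\cU$ and $B\in\cE^0\bU$, put $\pi^+(GB)=\varepsilon(B)G$ and
$\pi^-(GB)=\varepsilon(G)B$. Lemma \ref{coideal} gives
\[
(\pi^-\otimes\pi^+)\Delta(GB)=B\otimes G.
\]
This extends termwise to homogeneous series $\sum_kG_kB_k$ with
$\deg B_k\to-\infty$, such as the coefficients of $L_{ij}$. Apply it to
$\Delta L_{ij}=\sum_kL_{kj}\otimes L_{ik}$. We obtain the matrix factorization
$L=L^+L^-$, where $L^\pm=\pi^\pm(L)$. We have $\deg L_{ij}=|j|-|i|$ and
$\varepsilon(L_{ij})=\delta_{ij}$. Hence $L^+$ is unitriangular and
$L^-_{ii}\in\cE^0[[w]]$.

Let $v\in\cF_n$. The coproduct of $L$ gives
$L_{ji}\cdot(1\otimes v)=\sum_k(1\otimes L_{jk}v)\cdot L^+_{ki}$. Therefore
\begin{align*}
\sum_i\bar p^{\,|i|}L^-_{ii}\cdot(1\otimes v)
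&=\sum_{i,j,k}\bar p^{\,|i|}\,(L^+)^{-1}_{ij}\cdot(1\otimes L_{jk}v)\cdot L^+_{ki}\\
&\equiv\sum_{i,j,k}\bar p^{\,|j|}\,(1\otimes L_{jk}v)\cdot L^+_{ki}(L^+)^{-1}_{ij}
=1\otimes\sum_j\bar p^{\,|j|}L_{jj}v
\end{align*}
modulo $J_n$. Only $|k|\leq|i|\leq|j|\leq|k|+n$ contribute, so the sums are finite
at each order in $p$. Thus
\[
{\bf T}(w)\,v=\Pi\big({\bf T}^0(w)\cdot(1\otimes v)\big),\qquad
{\bf T}^0=\pi^-({\bf T}).
\]

{\it Step 2.} The coefficients of ${\bf T}^0$ are polynomials in the $\tilde h_m$ and
$C^{\pm1}$. On $|0\rangle\in\cF$ we have ${\bf T}^0={\bf T}$,
$\tilde h_m=\sum_ju_j^m$ and $C=x^{-N}$. As $N$ and $u$ vary, these values
determine such a polynomial. So it remains to check (\ref{TQeq}) on $|0\rangle$,
for all $N\geq1$ and all $u$.

Let $R_0=\langle0|L|0\rangle$, an operator on $W(x^2/w)$. The relation
$\cR\Delta=\Delta^{\rm op}\cR$ and Lemmas \ref{coideal} and \ref{iota}(i) give
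$R_0G^\pd=G^\pa R_0$ for $G\in\cU$. Apply this to the vacuum of $W(x^2/w)$. By
Proposition \ref{known}(d), $R_0$ has the eigenvalues
\[
\phi\prod_{(i,j)\in\lambda}(\pa/\pd)\big(x^2w^{-1}q_2^{1-i}q_3^{1-j}\big),
\]
where $\phi=\langle0|{\bf T}(w)|0\rangle|_{p=0}$. The formula for $\Delta L$ shows
that $\phi$ is a product over the $N$ tensor factors. For $N=1$ and $p=0$, the
vacuum expectation value of the integrand in (\ref{Im}) is
\[
u_1^mq_2^{m(m-1)/2}\prod_{j\neq k}\frac{1-z_j/z_k}{1-q_2z_j/z_k}.
\]
The last product is the Hall-Littlewood weight, whose constant term is
$m!\prod_{k=1}^m(1-q_2)/(1-q_2^k)$. Proposition \ref{FJMprop} and Euler's identity
now give, for general $N$,
\[
\phi=\exp\Big(-\sum_{m>0}\frac{w^m\sum_ju_j^m}{m(1-q_2^m)}\Big).
\]
Expanding $\pa/\pd$ in $w$ and taking the trace of $\bar p^{\,D}R_0$ gives
(\ref{TQeq}) on $|0\rangle$.\qed
\end{pf}

\begin{cor}\label{same}
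Under (\ref{nonres}), the operators $\cI_1,\dots,\cI_n$ are finite on $\cF_n$, and
$\cB_n$ is the image of $\CC[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_n}$ acting on
$X_n/J_n$.
\end{cor}

\begin{pf}
The coefficient of $w^m$ in (\ref{TQeq}) involves the series
$Z=\sum_\lambda p^{|\lambda|}\prod_{j=1}^k\chi_{m_j}(\lambda)$ with $\sum_jm_j=m$.
Regard $q_2,q_3$ as variables. For $|q_2|<1$ we have
$\chi_m(\lambda)=(1-q_2^m)\sum_{i\geq1}q_2^{m(i-1)}q_3^{m\lambda_i}$. Summing over
the differences $\lambda_l-\lambda_{l+1}$ gives
\[
Z=\sum_{i_1,\dots,i_k\geq1}\ \prod_{j=1}^k(1-q_2^{m_j})q_2^{m_j(i_j-1)}
\prod_{l\geq1}\frac1{1-p^lq_3^{a_l}},\qquad a_l=\sum_{j:\,i_j\leq l}m_j.
\]
Hence $Z\prod_{a=0}^m(pq_2^a;p)_\infty(pq_3^a;p)_\infty$ is holomorphic for $|p|<1$,
$|q_2|<1$, $q_3\in\CC$. By symmetry the same holds with $q_2,q_3$ exchanged. The
domain of convergence of a power series is logarithmically convex, so this function
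is holomorphic for $|p|<1$ and all $q_2,q_3$. Thus $Z$ is finite under
(\ref{nonres}) when $m\leq n$. For $k=1$, the $q$-binomial theorem gives
\[
Z=\frac{(pq_1^{-m};p)_\infty}{(pq_2^m;p)_\infty(pq_3^m;p)_\infty}\neq0.
\]
The constant $\xi$ is also finite and nonzero. By Propositions \ref{FJMprop} and
\ref{TQ}, continued in $p$, each $\cI_m$ with $m\leq n$ is a nonzero multiple of
$\cH_m$ plus a polynomial in $\cH_1,\dots,\cH_{m-1}$. So $\cB_n$ is the image of the
symmetric polynomials. It contains the inverse of the image of $z_1\cdots z_n$,
because $\cF_n$ is finite-dimensional.\qed
\end{pf}

\subsection{Gordon filtration}

In this subsection the $u_j$ are variables. We work over the ring $A$ obtained from
$\CC[u_1^{\pm1},\dots,u_N^{\pm1}]$ by inverting $u_i-q_1^aq_2^bu_j$ for $i<j$ and
$1\leq a,b\leq n$. Put
\begin{gather*}
P_n=A[z_1^{\pm1},\dots,z_n^{\pm1}]^{S_n},\qquad
\epsilon_n=\prod_{i\neq j}(z_i-q_3z_j),\\
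\pb_k=\pa_1\cdots\pa_k\,\pd_{k+1}\cdots\pd_N\qquad(0\leq k\leq N).
\end{gather*}
Let $\cS=\bigoplus_n\cS_n$ be the $A$-span of the products
$G_0^{\pb_0}*\cdots*G_N^{\pb_N}$ with $G_j\in\cU$. Each $\cS_n$ is a $P_n$-module,
because multiplication by a power sum is a derivation of $\cU$.

\begin{lem}\label{rho}
The rule $\rho(G_0^{\pb_0}*\cdots*G_N^{\pb_N})=\langle G_0,\dots,G_N\rangle$ defines
a $P_n$-linear surjection $\rho:\cS_n\to X_n$. It satisfies
$\rho(G^\pd*S)=G\cdot\rho(S)$ and $\rho(S*G^\pa)=\rho(S)\cdot G$.
\end{lem}

\begin{pf}
We only have to show that $\rho$ is well defined. Lemma \ref{iota}(i) gives
\[
(G_0^{\pb_0}*\cdots*G_N^{\pb_N})\cdot\langle1,\dots,1\rangle
=\prod_{i=1}^n\pd(z_i)\cdot\langle G_0,\dots,G_N\rangle.
\]
So it suffices that $\prod_i\pd(z_i)$ acts injectively on $X_n$. By Lemma
\ref{iota}(ii) and Proposition \ref{known}(d), $X_n$ has a finite filtration whose
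quotients are copies of $\cU_k\otimes A$ with $k\leq n$. On each quotient the
operator is multiplication by $\prod_{i\leq k}\pd(z_i)$ and by factors
$\pd(u_jq_1^{-a}q_2^{-b})$ with $a,b\geq0$. These are nonzero by (\ref{gen}).\qed
\end{pf}

The ordering of $u$ enters only through the next lemma.

\begin{lem}\label{null}
For $m\leq n$ we have $\epsilon_mP_m\subset\cS_m\subset\cU_m\otimes A$.
\end{lem}

\begin{pf}
The second inclusion is clear. For $0\leq k_1\leq\cdots\leq k_m\leq N$ put
\[
\omega=\prod_i\pb_{k_i}(z_i)\prod_{i<j}(z_i-q_1z_j)(z_i-q_2z_j).
\]
Let $\partial g$ be the symmetrization of $g/\prod_{i<j}(z_i-z_j)$. By the
definition of the product $*$, we have $\epsilon_m\partial(g\omega)\in\cS_m$ for
every Laurent polynomial $g$. The map $\partial$ is onto $P_m$, and permuting the
variables of its argument only changes its sign. By the Nullstellensatz, it
suffices to show that the polynomials $\omega$ and their permutations have no common
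zero $(z,u)$ with $z\in(\CC^\times)^m$ and $u\in{\rm Spec}\,A$.

Given $(z,u)$, draw an arrow from $z_i$ to $z_j$ if $z_j=q_1z_i$ or $z_j=q_2z_i$.
By (\ref{gen}) there are no oriented cycles. Let $k_i$ be the largest $l$ such that
a path, possibly of length $0$, leads from a coordinate equal to $x^2u_l$ to $z_i$.
Put $k_i=0$ if there is no such path. The labels $k_i$ weakly increase along
arrows. So we can renumber the coordinates in such a way that
$k_1\leq\cdots\leq k_m$ and all arrows point to larger indices. Then the second
product in $\omega$ is nonzero. By the definition of $k_i$, we have
$\pd_l(z_i)\neq0$ for $l>k_i$. If $\pa_l(z_i)=0$ with $l\leq k_i$, then
$u_l=q_1^aq_2^bu_{k_i}$ with $1\leq a,b\leq n$. This is excluded by (\ref{gen}) if
$l=k_i$, and by the definition of $A$ if $l<k_i$. Hence $\omega\neq0$.\qed
\end{pf}

For a partition $\lambda$ of $n$, let $\varphi_\lambda$ be the substitution of the
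strings
\[
y_i,\ x^2y_i,\ \dots,\ x^{2(\lambda_i-1)}y_i\qquad(i=1,\dots,\ell(\lambda))
\]
for $z_1,\dots,z_n$. Order the partitions lexicographically, and put
\[
\cS_\lambda=\{S\in\cS_n\ |\ \varphi_\mu(S)=0\ \mbox{for all}\ \mu>\lambda\}.
\]
Let $R_\lambda$ be the ring of Laurent polynomials in the $y_i$ over $A$ which are
invariant under permutations of strings of equal length.

Let $c_1\geq\cdots\geq c_k$ be the column lengths of $\lambda$, so $k=\lambda_1$.
For $g_j\in P_{c_j}$ put
\begin{align*}
S(g)&=(\epsilon_{c_k}g_k)^\pd*\cdots*(\epsilon_{c_2}g_2)^\pd*(\epsilon_{c_1}g_1),\\
S'(g)&=(\epsilon_{c_{k-1}}g_{k-1})^\pd*\cdots*(\epsilon_{c_2}g_2)^\pd
*(\epsilon_{c_1}g_1)*(\epsilon_{c_k}g_k)^\pa\qquad(k\geq2).
\end{align*}
Both lie in $\cS_n$ by Lemma \ref{null}.

Apply $\varphi_\mu$ to either product. Because of the zeros of $\epsilon$ and because
$\zeta(z,x^2z)=0$, a term survives only if each successive member of a string goes
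to a factor strictly further left. The surviving terms thus correspond to $0$-$1$
matrices with row sums $\mu_i$ and column sums $c_j$. There is none for
$\mu>\lambda$, and exactly one for $\mu=\lambda$. Hence
$S(g),S'(g)\in\cS_\lambda$, and
\begin{equation}\label{col}
\varphi_\lambda(S(g))=\Omega_\lambda\prod_{j=1}^k
g_j(x^{2j-2}y_1,\dots,x^{2j-2}y_{c_j}),
\end{equation}
where $\Omega_\lambda=\varphi_\lambda(S(1,\dots,1))$ is nonzero by (\ref{gen}). In the
surviving term of $\varphi_\lambda(S'(g))$, the factor $g_k$ is evaluated at
$(y_1,\dots,y_{c_k})$ instead.

\begin{lem}\label{gordon}
The map $\bar\varphi_\lambda=\Omega_\lambda^{-1}\varphi_\lambda$ sends $\cS_\lambda$
onto $R_\lambda$, and the elements $\bar\varphi_\lambda(S(g))$ span $R_\lambda$. In
particular $\cS_{(1^n)}=\epsilon_nP_n$.
\end{lem}

\begin{pf}
We count zeros as in \cite{FHHSY,Ne}. Let $S\in\cS_\lambda$, and substitute only the
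first $i$ strings. As a function of any remaining variable, the result vanishes at
the $2\lambda_i$ distinct points
\[
q_1x^{2a}y_i,\quad q_2x^{2a}y_i\quad(0\leq a\leq\lambda_i-2),\qquad
x^{-2}y_i,\quad x^{2\lambda_i}y_i.
\]
The first points come from the wheel condition. The last two lengthen the $i$-th
string, and so give a partition $\mu>\lambda$. Hence, for $i<j$,
$\varphi_\lambda(S)$ is divisible by a fixed product $\Omega_{ij}$ of
$2\lambda_i\lambda_j$ linear forms $y_j-cy_i$ with $c\neq0$.

Next we show that $\varphi_\lambda(S)$ is divisible by
$\Omega_i=\prod_{a=1}^{\lambda_i-1}\pd(x^{2a}y_i)$. In a surviving term of
$\varphi_\lambda(G_0^{\pb_0}*\cdots*G_N^{\pb_N})$, successive members of a string go
weakly to the left. So for each $l$, an initial segment of the string carries the
factor $\pa_l$, and the rest carries $\pd_l$. Since $\pa_l(z)=x^{-1}\pd_l(x^2z)$,
the term contains $\Omega_i$. The denominators do not involve $u$, so they are
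coprime to $\Omega_i$. This proves the divisibility.

The $\Omega_i$ and $\Omega_{ij}$ are pairwise coprime, so their product divides
$\varphi_\lambda(S)$. On the other hand, $\Omega_\lambda$ is a single term. It is the
product of a monomial, of the $\Omega_i$, and of one rational function of $y_i,y_j$
for each pair $i<j$. This function is homogeneous of degree $2\lambda_i\lambda_j$,
and it is regular and nonzero along $y_i=0$ and along $y_j=0$. Since
$\Omega_\lambda$ is a Laurent polynomial divisible by $\Omega_{ij}$, the function
is a constant multiple of $\Omega_{ij}$. Therefore $\Omega_\lambda$ divides
$\varphi_\lambda(S)$. Both are invariant under permutations of strings of equal
length, so the quotient lies in $R_\lambda$.

Finally, the products in (\ref{col}) span a subring of $R_\lambda$. By taking
differences, it contains all power sums, of positive and negative degree, of each
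group $y_{c_{j+1}+1},\dots,y_{c_j}$ (where $c_{k+1}=0$). So it equals
$R_\lambda$.\qed
\end{pf}

\subsection{Proof of Theorems \ref{thmA} and \ref{thmB}}

{\it The cyclic vector.} Let $u$ be ordered, and specialize $A$ at $u$. By Lemma
\ref{rho} and Corollary \ref{same}, the map $\Pi\rho:\cS_n\to\cF_n$ is a surjection
of $P_n$-modules, and $P_n$ acts on $\cF_n$ with image $\cB_n$. We claim that
$\Pi\rho(\epsilon_n)$ is a cyclic vector.

Suppose not. Then the quotient of $\cF_n$ by $\cB_n\Pi\rho(\epsilon_n)$ has a
nonzero functional which is a joint eigenvector. Its pull-back $\ell$ to $\cS_n$ is
nonzero, is an eigenvector for $P_n$, vanishes on $\epsilon_nP_n$, and satisfies
\[
\ell(G^\pd*S)=\bar p^{\,\deg G}\,\ell(S*G^\pa).
\]
Let $\lambda$ be the smallest partition with $\ell(\cS_\lambda)\neq0$. By Lemma
\ref{gordon}, $k=\lambda_1\geq2$, and $\ell=\bar\ell\circ\bar\varphi_\lambda$ on
$\cS_\lambda$ for a nonzero functional $\bar\ell$ on $R_\lambda$. Put
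\[
m=c_k,\qquad Y=y_1\cdots y_m\in R_\lambda,\qquad\gamma=x^{2m(k-1)}<1.
\]
We have $\ell(S(g))=\bar p^{\,m}\ell(S'(g))$. Replace $g_k$ by
$Q(z_1\cdots z_m)g_k$, where $Q$ is a polynomial in one variable. By (\ref{col}) and
the sentence after it,
\begin{equation}\label{key}
\bar\ell\big(Q(\gamma Y)\,\bar\varphi_\lambda(S(g))\big)
=\bar p^{\,m}\,\bar\ell\big(Q(Y)\,\bar\varphi_\lambda(S'(g))\big).
\end{equation}

Consider the ideal of all $Q\in\CC[t]$ with $\bar\ell(Q(Y)R_\lambda)=0$. It is
nonzero, because $Y$ is integral over $\varphi_\lambda(P_n)$ and $\ell$ is an
eigenvector for $P_n$. Let $Q$ be its monic generator. Then $Q(0)\neq0$, since $Y$
is invertible. By (\ref{key}) and Lemma \ref{gordon}, $Q(\gamma t)$ also lies in the
ideal. Hence $Q(\gamma t)=\gamma^{\deg Q}Q(t)$. At $t=0$ this gives
$\gamma^{\deg Q}=1$. So $Q=1$ and $\bar\ell=0$, a contradiction. This proves (1) for
ordered $u$. Theorem \ref{KSthm} extends it to cyclic rotations.

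{\it Duality.} The map $\alpha_m^j\mapsto\alpha_{-m}^{N+1-j}$ is an
anti-automorphism of the algebra (\ref{boson}), and so defines a bilinear form on
$\cF_n$. The form is non-degenerate, because
\[
\det\Gamma_m=(x^{Nm}-x^{-Nm}p^m)/(1-p^m)\neq0\qquad(1\leq m\leq n).
\]
The transpose of $T_1(z)$ is $T_1(1/z)$ with $u$ replaced by $u^{\rm rev}$. The kernel
and the contour in (\ref{Im}) are invariant under $z_j\mapsto1/z_{m+1-j}$. So the
transpose of $\cI_m(u)$ is $\cI_m(u^{\rm rev})$, and (1) shows that $\cF_n^*$ is cyclic
under the hypothesis of (2). The joint eigenspace of a maximal ideal
${\mathfrak m}\subset\cB_n$ is dual to $\cF_n^*/{\mathfrak m}\cF_n^*$, so it is
one-dimensional.

A faithful cyclic module over a commutative algebra is its regular representation.
This gives the statements on the dimension and the commutant. The statement on
$\cG_m$ then follows from Theorem \ref{KSthm}. If $\cF_n$ and $\cF_n^*$ are both
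cyclic, then $\cB_n\simeq\cB_n^*$ as modules, so $\cB_n$ is Frobenius. Theorem
\ref{thmA} is proved.

{\it Dependence on $N$.} By (\ref{gen}), the relation
$u_i/u_j\in\{q_1^aq_2^b\,|\,a,b\geq1\}$ is a strict partial order on the indices.
So some permutation of $u$ is ordered. For $N\leq3$, every permutation of $u$ is a
rotation of $u$ or of $u^{\rm rev}$. For $N=2$ it is both. This proves the first two
assertions of Theorem \ref{thmB}.

Put $U={\rm diag}(u_1,\dots,u_N)$. In the basis $\alpha_{-1}^j|0\rangle$ of $\cF_1$
we have $\cI_1=\sum_ju_j-\nu_1U\Gamma_1$, and
\[
x\,(U\Gamma_1-x)(1-\sigma_1)=x^2(U-1)-(U-x^2)\sigma_1.
\]
If $u_1=u_3=x^2$ and $u_2=u_4=1$, the second and fourth columns of the right side
vanish. Then $\cI_1$ has an eigenspace of dimension at least two, and its commutant
is larger than $\cB_1=\CC[\cI_1]$. Theorem \ref{thmB} is proved.\qed

\subsection{Proof of Theorem \ref{thmC}}

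Here $0<q_1,q_2<1$, so $u$ is ordered and $\nu_m>0$. Also $|\bar p|=1$. Commuting
normal operators with a cyclic vector have simple joint spectrum. So, as in
\cite{MTV,FFR}, it is enough to prove normality.

We begin with $\cI_1$. It does not change if we replace $\Lambda_j(z)$ by
$\Lambda_j(x^jz)$, that is, $\alpha_m^j$ by $x^{-jm}\alpha_m^j$. After this
replacement
\[
\Gamma_m=(x^m-\tau_m)(1-x^m\tau_m)^{-1},
\]
where $\tau_m$ has entries $1$ at $(i,i+1)$ and $\bar p^{\,m}$ at $(N,1)$. The matrix
$\tau_m$ is unitary, and hence so is $\Gamma_m$.

Give $\cF$ the positive definite Hermitian form for which the operators
$\alpha_m^{*j}=(\alpha_{-m}^j)^\dagger$ satisfy
$[\alpha_m^{*i},\alpha_{-m}^j]=\nu_m\delta_{ij}$ for $m>0$. In vector notation,
\[
\alpha_m=-\Gamma_m\alpha_m^*,\qquad
\alpha_{-m}^*=-\overline{\Gamma_m}\,\alpha_{-m}\qquad(m>0),
\]
where the long bar is entrywise complex conjugation. By unitarity,
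$[\alpha_m^i,\alpha_{-m}^{*j}]=\nu_m\delta_{ij}$ as well. Put
$\Lambda_j^*(w)=\Lambda_j(1/\overline w)^\dagger$. Then $\Lambda_i(z)$ and
$\Lambda_j^*(w)$ commute for $i\neq j$. For $i=j$, the contractions in the two orders
are the two expansions of
\[
\frac{(1-x^{2r-1}w/z)(1-x^{1-2r}w/z)}{(1-xw/z)(1-x^{-1}w/z)}.
\]
Their difference is a multiple of $\delta(xw/z)-\delta(x^{-1}w/z)$. Hence
$[\cI_1,\cI_1^\dagger]$ is a multiple of the constant term of
\[
\sum_{j=1}^N\big(\Psi_j^+(w)-\Psi_j^-(w)\big),\qquad
\Psi_j^\pm(w)=\ :\Lambda_j(x^{\pm1}w)\Lambda_j^*(w):.
\]
The zero-mode factor of $\Psi_j^\pm$ is $|u_j|^2=1$. Its oscillator modes are the
$j$-th components of $(1-x^{\mp m}\Gamma_m)\alpha_m^*$ and
$(x^{\pm m}-\overline{\Gamma_m})\alpha_{-m}$. The identities
\[
1-x^{-m}\Gamma_m=x^{-m}\tau_m(1-x^m\Gamma_m),\qquad
x^m-\overline{\Gamma_m}=x^m\overline{\tau_m}\,(x^{-m}-\overline{\Gamma_m})
\]
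give $\Psi_j^+(w)=\Psi_{j+1}^-(xw)$ for $j<N$, and
$\Psi_N^+(w)=\Psi_1^-(xw/\bar p)$. The constant terms cancel, so $\cI_1$ is normal.

The matrix of $\cI_1$ on $\cF_n$ is rational in $q_1,q_2,p,u$. By (\ref{dress}) it
tends to $\tilde h_1$ as $p\to\infty$. By Lemma \ref{iota}(ii) and Proposition
\ref{known}(d), the eigenvalues of $\tilde h_1$ are distinct Laurent polynomials in
$q_1,q_2,u$. So the discriminant of $\cI_1$ is a nonzero rational function. The set
defined by $0<q_1,q_2<1$, $|p|=x^N$, $|u_j|=1$ is a connected real-analytic manifold
and is Zariski dense. Hence $\cI_1$ has simple spectrum on a dense open subset of it.
On that subset each $\cI_m$ is a polynomial in $\cI_1$, and is therefore normal. The
Hermitian form depends continuously on the parameters. We pass to the limit, first
to the given $q_1,q_2,u$ with $p$ generic on its circle, and then to the given $p$,
using Corollary \ref{same}. This shows that $\cI_1,\dots,\cI_n$ are normal.\qed

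\end{document}
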